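\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\Rdp}{\R^{d+1}}
\newcommand{\ball}[1]{\mathbf{B}^{#1}}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\up}[1]{\overline{#1}}
\newcommand{\st}{:\;}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\vol}{vol}

\title[The functional John and Helly theorems]{Short proofs of the functional John and Helly theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanov and Nasz\'odi characterized the largest ellipsoid in the symmetrized
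subgraph of a log-concave function by a decomposition of the identity. We give
a short, self-contained proof of their theorem, for every value of the
parameter $s>0$. Log-concavity is used once, in an inequality that holds at all
contact points, on the equator or off it. Both the maximality and the
uniqueness of the ellipsoid are read off from this inequality.

The same inequality gives an elementary proof of their quantitative Helly type
theorem, in a stronger form: every finite family of upper semi-continuous
log-concave functions on $\Rd$ has a subfamily of at most $2d+1$ members whose
minimum has integral at most $(100d)^{3d/2}$ times that of the minimum of the
whole family.
\end{abstract}

\maketitle

\section{Main results and the plan of the paper}\label{sec:intro}

By a theorem of John \cite{Joh48} and its converse (see Ball \cite{Bal92}), one
can decide whether the unit ball is the largest ellipsoid in a convex body by
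looking only at the points where the ball touches the boundary.

A first analogue of the John ellipsoid for log-concave functions was defined by
Alonso-Guti\'errez, Gonz\'alez Merino, Jim\'enez and Villa \cite{AMJV18}.
Ivanov and Nasz\'odi \cite{IN22} then inscribed ellipsoids of dimension $d+1$
in the symmetrized subgraph of the function, and proved that John's criterion
remains valid, although this set need not be convex.

\begin{thm}[Ivanov and Nasz\'odi]\label{thm:johnbasic}
Let $f$ be an upper semi-continuous log-concave function on $\Rd$ such that the
set $\up K=\{(x,\xi)\in\Rdp\st |\xi|\le f(x)/2\}$ contains the unit ball
$\ball{d+1}$. The following two statements are equivalent.
\begin{enumerate}
\item Every ellipsoid in $\up K$ other than $\ball{d+1}$ has smaller volume
than $\ball{d+1}$.
\item For some common boundary points $\up u_i=(u_i,w_i)\in\Rd\times\R$ of
$\ball{d+1}$ and $\up K$, and some $c_i>0$, where $i=1,\dots,k$, the operator
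$\sum_i c_i\,\up u_i\otimes\up u_i$ is the identity of $\Rdp$, and
$\sum_i c_iu_i=0$.
\end{enumerate}
\end{thm}

In \cite{IN22}, the lack of convexity is overcome by a non-linear interpolation
between ellipsoids. Sufficiency is proved by contradiction: the volume is
differentiated along an interpolating path, and the direction of the path is
perturbed into a separating functional. Uniqueness is a separate theorem, based
on Minkowski's determinant inequality and on the enlargement of an ellipsoid
inside the convex hull of two translates. An extension to pairs of functions,
in terms of normal cones, is given in \cite{IN23}, and a constructive approach
to the decomposition is due to Ba\^eta \cite{Bae25}.

The work closest to ours is that of Friedland \cite[Section~4]{Fri26}. He
quotes the theorem from \cite{IN22}, replaces the decomposition by a sparse
approximate one, and bounds the volume of competing symmetric ellipsoids by
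summing contact inequalities. For an exact decomposition, his estimate is the
case $s=1$ of \eqref{eq:sum} below. This summation is the functional form of
Ball's argument \cite{Bal92}, and we claim no novelty for it. We show that the
whole theorem needs very little more: the contact inequality has a proof of a
few lines with no case distinction, it also yields uniqueness among all
ellipsoids, and necessity takes one separation and one limit.

We proceed as follows.

Section~\ref{sec:lifting} recalls the $s$-lifting and the $s$-volume. In
Section~\ref{sec:basic}, we prove the contact inequality and the existence of a
maximal ellipsoid. The latter is not needed for Theorem~\ref{thm:johnbasic}.

In Section~\ref{sec:john}, we prove Theorem~\ref{thm:johnbasic} together with
its version for arbitrary $s>0$, which is \cite[Theorem~5.1]{IN22}. The
uniqueness of the John $s$-ellipsoid, \cite[Theorem~4.1]{IN22}, becomes a
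corollary.

Section~\ref{sec:helly} is devoted to the second main result of \cite{IN22}, a
functional version of the quantitative Helly theorem of B\'ar\'any, Katchalski
and Pach \cite{BKP82}. We write $[n]=\{1,\dots,n\}$.

\begin{thm}\label{thm:helly}
Given upper semi-continuous log-concave functions $f_1,\dots,f_n$ on $\Rd$, put
$f_\sigma=\min_{i\in\sigma}f_i$ for non-empty $\sigma\subseteq[n]$, and
$f=f_{[n]}$. Then some $\sigma$ with at most $2d+1$ elements satisfies
\begin{equation}\label{eq:helly}
\int_{\Rd}f_\sigma\le(100d)^{3d/2}\int_{\Rd}f .
\end{equation}
\end{thm}

Theorem~1.2 of \cite{IN22} is this statement with $3d+2$ functions and the
factor $(100d)^{5d/2}$. The number $2d+1$ cannot be lowered
\cite[Section~8]{IN22}, and it was reached in \cite{IN24} with the factor
$e^{Cd^5}$. Friedland \cite{Fri26} obtains the factor $(Cd)^{d/2}$ with $O(d)$
functions. We know of no earlier bound of order $d^{O(d)}$ for $2d+1$
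functions. The exponent $3d/2$ is the one that Brazitikos \cite{Bra17},
refining the method of Nasz\'odi \cite{Nas16}, obtained for $2d$ convex sets.

Our proof encloses every superlevel set of $f_\sigma$ in an explicit simplex.
In this way, it avoids the approximation by positive functions, the height
bound for the John $s$-function, the Dvoretzky--Rogers lemma, the Milman--Pajor
inequality and the Santal\'o inequality, all of which are used in \cite{IN22}.
It does not rely on any quantitative Helly or Steinitz theorem for sets.

\subsection{Notation and terminology}
We write $|\cdot|$ for the Euclidean norm, $\ball n$ for the closed unit ball
of $\R^n$, and $I$ for the $d\times d$ identity matrix. Points and subsets of
$\Rdp=\Rd\times\R$ carry a bar. A subset of $\Rdp$ is \emph{$d$-symmetric} if
it is invariant under $(x,\xi)\mapsto(x,-\xi)$.

If $\ball{d+1}\subseteq\up K$, then a \emph{contact point} of $\up K$ is a
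common boundary point of $\ball{d+1}$ and $\up K$. Equivalently, it is a point
of $\ball{d+1}$ which is not interior to $\up K$. The contact points form a
compact subset of the unit sphere.

A function $f:\Rd\to[0,\infty)$ is \emph{log-concave} if
$f((1-\theta)x+\theta y)\ge f(x)^{1-\theta}f(y)^\theta$ for all $x,y\in\Rd$ and
$\theta\in(0,1)$. It is \emph{proper} if, in addition, it is upper
semi-continuous and $0<\int f<\infty$. We abbreviate
$\{x\st f(x)>\varphi(x)\}$ to $[f>\varphi]$.

\section{The \texorpdfstring{$s$}{s}-lifting and its ellipsoids}
\label{sec:lifting}

The \emph{lifting} of a function $g:\Rd\to[0,\infty)$ is the $d$-symmetric set
\[
\up g=\{(x,\xi)\in\Rdp\st|\xi|\le g(x)\}.
\]
For $s>0$, the \emph{$s$-lifting} of $f$ is the lifting of $g=f^{1/s}$, a
function that is log-concave whenever $f$ is. The inclusion
$\ball{d+1}\subseteq\up g$ means that $h\le g$, where $h$ is the continuous
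function
\[
h(x)=\sqrt{\max\{1-|x|^2,0\}} .
\]

Every ellipsoid in $\Rdp$ can be written as
\begin{equation}\label{eq:ellipsoid}
\up E=\bigl\{(Ax+a,\ \alpha\xi+\ell(x))\st(x,\xi)\in\ball{d+1}\bigr\}
\end{equation}
with a positive definite matrix $A$, a number $\alpha>0$, a point $a\in\Rd$ and
an affine function $\ell:\Rd\to\R$. Indeed, take an affine map of $\ball{d+1}$
onto $\up E$. Precomposing with an orthogonal map, we arrange that its linear
part sends the last basis vector to a positive multiple of itself. By polar
decomposition, a further orthogonal map of $\Rd$ makes $A$ positive definite.

The volume of $\up E$ is $\alpha\det A\cdot\vol_{d+1}\ball{d+1}$, and
$\up E\subseteq\up g$ holds exactly when
\begin{equation}\label{eq:inclusion}
\alpha h(x)+|\ell(x)|\le g(Ax+a)\qquad\text{for all }x\in\ball d .
\end{equation}
The ellipsoid is $d$-symmetric if and only if $\ell=0$. In this case, we denote
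it by $\up E(A,\alpha,a)$, and its \emph{$s$-volume} is
\[
\int_{\Rd}\bigl(\alpha h(A^{-1}(x-a))\bigr)^s\di x
=\alpha^s\det A\int_{\Rd}h^s .
\]
In particular, the $1$-volume is half of the volume. A \emph{John
$s$-ellipsoid} of $f$ is a $d$-symmetric ellipsoid of largest $s$-volume in the
$s$-lifting of $f$.

If $\up E(A,\alpha,a)$ is a John $s$-ellipsoid of $f$, then $\ball{d+1}$ is a
John $s$-ellipsoid of $x\mapsto\alpha^{-s}f(Ax+a)$, since the map
$(x,\xi)\mapsto(Ax+a,\alpha\xi)$ permutes the $d$-symmetric ellipsoids and
multiplies all $s$-volumes by the same factor. We call this substitution
passing to \emph{John position}.

\section{Two basic lemmas}\label{sec:basic}

\subsection{The contact inequality}
The next lemma takes the place of the supporting half-space at a contact point
of a convex body. For $w\neq0$, it is equivalent to
\cite[Corollary~3.1]{IN22}; see \cite[Section~3]{Iva24} for a formulation with
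a separate equatorial case. The proof moves a single point along a curve of the
type used in \cite{IN22}, but in the backward direction.

\begin{lemma}[Contact inequality]\label{lem:contact}
Let $g\ge h$ be log-concave, and let $(u,w)$ be a contact point of $\up g$.
Then, for all $x\in\Rd$ and $\tau\in\R$,
\[
g(x)>e^\tau|w|\qquad\Longrightarrow\qquad\iprod{u}{x-u}+\tau w^2\le0 .
\]
\end{lemma}

\begin{proof}
Suppose that $g(x)>e^\tau|w|$ and $\iprod u{x-u}+\tau w^2>0$. At $t=0$, the
function $t\mapsto|u-t(x-u)|^2+e^{-2t\tau}w^2$ equals $1$ and has negative
derivative. Fix $t>0$ for which it is less than $1$, so that
\[
h(u-t(x-u))>e^{-t\tau}|w| .
\]
Every $v\in\Rd$ is the convex combination of $v-t(x-v)$ and $x$ with
coefficients $\frac1{1+t}$ and $\frac t{1+t}$. Hence,
\[
g(v)^{1+t}\ge h(v-t(x-v))\,g(x)^t .
\]
The right-hand side is continuous in $v$, and exceeds $|w|^{1+t}$ at $v=u$.
Thus, $g(v)>|\xi|$ for all $(v,\xi)$ near $(u,w)$. This makes $(u,w)$ an
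interior point of $\up g$, a contradiction.
\end{proof}

\subsection{Compactness}
Here we use the elementary fact \cite[Lemma~2.2.1]{BGVV14} that a log-concave
function of finite positive integral is bounded above by $Ce^{-c|x|}$ for some
$C,c>0$.

\begin{lemma}[Existence]\label{lem:existence}
For every $s>0$, every proper log-concave function $f$ has a John
$s$-ellipsoid.
\end{lemma}

\begin{proof}
Set $g=f^{1/s}$, and choose $C,c>0$ with $g(x)\le Ce^{-c|x|}$ on $\Rd$. The
function $g$ is positive at the vertices of some $d$-dimensional simplex, and
hence bounded away from zero on it. So there is $\delta>0$ for which the set
$\mathcal F$ of triples $(A,\alpha,a)$ with $\up E(A,\alpha,a)\subseteq\up g$
and $\alpha^s\det A\ge\delta$ is non-empty. As $\up g$ is closed, so is
$\mathcal F$, and it suffices to show that $\mathcal F$ is bounded.

For a triple in $\mathcal F$ and $|x|\le1/2$, inequality \eqref{eq:inclusion}
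gives $\alpha/2\le Ce^{-c|Ax+a|}$. That is, $|Ax+a|\le R$, where
$R=c^{-1}\ln(2C/\alpha)$. Therefore, $\alpha\le2C$, $|a|\le R$ and
$\|A\|\le2R$. It follows that $\delta\le\alpha^s(2R)^d$. The right-hand side
tends to $0$ with $\alpha$, so $\alpha$ is bounded away from zero on
$\mathcal F$, and $R$ is bounded.
\end{proof}

\section{John's condition --- Proof of Theorem~\ref{thm:johnbasic}}
\label{sec:john}

Theorem~\ref{thm:johnbasic} is obtained by taking $s=1$ and $g=f/2$ in the
following statement.

\begin{thm}\label{thm:john}
Let $s>0$, and let $\up K\subseteq\Rdp$ be a $d$-symmetric set containing
$\ball{d+1}$.
\begin{enumerate}
\item\label{part:nec}
If $\ball{d+1}$ is a local maximizer of the $s$-volume among the $d$-symmetric
ellipsoids in $\up K$, then there are contact points $\up u_i=(u_i,w_i)$ of
$\up K$ and weights $c_i>0$, $i\in[k]$, with
\begin{equation}\label{eq:john}
\sum_{i=1}^kc_i\,\up u_i\otimes\up u_i=\operatorname{diag}(1,\dots,1,s)
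\qquad\text{and}\qquad\sum_{i=1}^kc_iu_i=0 .
\end{equation}
One can take $d+1\le k\le\frac{(d+1)(d+2)}2+d$.
\item\label{part:suf}
Conversely, let $\up K=\up g$ for a log-concave function $g$, and let
\eqref{eq:john} hold for some contact points and positive weights. Then every
other $d$-symmetric ellipsoid in $\up K$ has smaller $s$-volume than
$\ball{d+1}$. If $s=1$, then every other ellipsoid in $\up K$, whether
$d$-symmetric or not, has smaller volume than $\ball{d+1}$.
\end{enumerate}
\end{thm}

Condition \eqref{eq:john} implies that
\begin{equation}\label{eq:blocks}
\sum_ic_i\,u_i\otimes u_i=I,\qquad\sum_ic_iw_i^2=s,\qquad\sum_ic_iu_i=0 .
\end{equation}
Conversely, a solution of \eqref{eq:blocks} becomes a solution of
\eqref{eq:john} when each weight $c_i$ is shared equally between the contact
points $(u_i,w_i)$ and $(u_i,-w_i)$.

\subsection{Proof of part~(\ref{part:nec}) of Theorem~\ref{thm:john}}
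We combine the usual separation with a device of Giannopoulos and Milman
\cite{GM00}: each perturbation produces a contact point as a limit.

Suppose that \eqref{eq:blocks} has no solution. Then $\frac1{d+s}(I,s,0)$ is
outside the convex hull of the compact set of triples $(u\otimes u,w^2,u)$,
where $(u,w)$ runs over the contact points. So some affine function is positive
at the former triple and negative at all the latter ones. We may take it to be
linear, because all these triples $(M,\mu,m)$ satisfy $\tr M+\mu=1$. Thus,
there are a symmetric matrix $H$, a number $\gamma$ and a vector $b\in\Rd$ such
that
\begin{equation}\label{eq:separation}
\tr H+s\gamma>0,\qquad\text{and}\qquad\iprod{Hu+b}u+\gamma w^2<0
\ \text{ at every contact point }(u,w).
\end{equation}

Since $(1+t\gamma)^s\det(I+tH)=1+t(\tr H+s\gamma)+o(t)$, local maximality shows
that $\up E(I+tH,1+t\gamma,tb)\not\subseteq\up K$ for all small $t>0$. With
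$V(x,\xi)=(Hx+b,\gamma\xi)$, this means that there are points
$\up x_t\in\ball{d+1}$ with $\up y_t=\up x_t+tV(\up x_t)\notin\up K$. Along a
suitable sequence $t\to0^+$, the points $\up x_t$ and $\up y_t$ tend to a
common limit $\up u=(u,w)$, which is therefore a contact point. As
$|\up y_t|>1\ge|\up x_t|$, we obtain
\[
0\le\lim\frac{|\up y_t|^2-|\up x_t|^2}{2t}=\iprod{V(\up u)}{\up u}
=\iprod{Hu+b}u+\gamma w^2 ,
\]
contrary to \eqref{eq:separation}. Hence, \eqref{eq:john} has a solution.

Comparing ranks gives $k\ge d+1$. The upper bound on $k$ is Carath\'eodory's
theorem for cones, applied to the vectors $(\up u_i\otimes\up u_i,u_i)$, which
lie in a space of dimension $\frac{(d+1)(d+2)}2+d$. \qed

\subsection{Proof of part~(\ref{part:suf}) of Theorem~\ref{thm:john}}
Let $\up E(A,\alpha,a)\subseteq\up g$ and $\alpha^s\det A\ge1$. For
$r\in(0,1)$, inequality \eqref{eq:inclusion} gives
$g(rAu_i+a)\ge\alpha h(ru_i)>r\alpha|w_i|$. We apply Lemma~\ref{lem:contact}
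with $x=rAu_i+a$ and $\tau=\ln(r\alpha)$, and let $r\to1$, to get
\begin{equation}\label{eq:each}
\iprod{u_i}{(A-I)u_i+a}+w_i^2\ln\alpha\le0\qquad\text{for all }i\in[k].
\end{equation}
By \eqref{eq:blocks}, the sum of these inequalities with weights $c_i$ reads
$\tr(A-I)+s\ln\alpha\le0$. Applying $\ln\lambda\le\lambda-1$ to the eigenvalues
of $A$, we conclude that
\begin{equation}\label{eq:sum}
0\le\ln\det A+s\ln\alpha\le\tr(A-I)+s\ln\alpha\le0 .
\end{equation}
Equality holds throughout, so $A=I$ and $\alpha=1$. Now \eqref{eq:each} says
that the numbers $\iprod{u_i}a$ are non-positive. Their weighted sum is zero,
so they all vanish, and $a=\sum_ic_i\iprod{u_i}au_i=0$. This proves the first
assertion.

Next, let $s=1$, and let $\up E\subseteq\up g$ be any ellipsoid
\eqref{eq:ellipsoid} with $\alpha\det A\ge1$. By \eqref{eq:inclusion}, the
ellipsoid $\up E(A,\alpha,a)$ is in $\up g$ as well, so $A=I$, $\alpha=1$ and
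$a=0$. Since $\sum_ic_iw_i^2=1$, there is a contact point $(u,w)$ with $w>0$.
For $x$ near $u$, inequality \eqref{eq:inclusion} and Lemma~\ref{lem:contact}
yield
\[
|\ell(x)|\le g(x)-h(x)\le we^{-\iprod u{x-u}/w^2}-h(x)=o(|x-u|),
\]
because the last two functions both have value $w$ and gradient $-u/w$ at $u$.
As $\ell$ is affine, it vanishes identically, and $\up E=\ball{d+1}$. \qed

\subsection{Uniqueness of the John \texorpdfstring{$s$}{s}-ellipsoid}

\begin{cor}
For every $s>0$, every proper log-concave function has exactly one John
$s$-ellipsoid.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:existence}, we may pass to John position. Then
part~\eqref{part:nec} of Theorem~\ref{thm:john} supplies the hypothesis of
part~\eqref{part:suf}.
\end{proof}

\section{The Helly type result --- Proof of Theorem~\ref{thm:helly}}
\label{sec:helly}

As in Nasz\'odi's argument for sets \cite{Nas16}, we choose $d$ contact points
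with a large determinant, and then control the direction opposite to their sum.
This scheme is combined with the Cauchy--Binet formula also in \cite{Iva26}.
For functions, \cite{IN22} uses one group of indices for the opposite
direction, and another, found by Helly's theorem, for the supremum of $f$. We
do both with a single group, by comparing the $f_i$ with an exponential
function instead of a constant.

\subsection{Reduction to John position}
If $\int f=\infty$, then there is nothing to prove. If $\int f=0$, then the
interiors of the convex sets $[f_i>0]$ have no common point. By Helly's
theorem, the same holds for a set $\sigma$ of at most $d+1$ indices. The convex
set $[f_\sigma>0]$ then has empty interior, so $\int f_\sigma=0$.

Thus, we may assume that $f$ is proper. Using Lemma~\ref{lem:existence}, we
pass to John position with $s=1$, making the same substitution in every $f_i$.
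This multiplies both sides of \eqref{eq:helly} by the same factor. Now
$h\le f$, and Theorem~\ref{thm:john} provides contact points $(u_j,w_j)$ of
$\up f$ and weights $c_j>0$, $j\in[k]$, that satisfy \eqref{eq:blocks} with
$s=1$. Taking traces, we see that $\sum_jc_j=d+1$.

The set $\up f$ is the intersection of the finitely many sets $\up{f_i}$, so
each $(u_j,w_j)$ is a contact point of some $\up{f_{i(j)}}$. Since
$|u_j|\le1$ and $|w_j|\le1$, Lemma~\ref{lem:contact} gives
\begin{equation}\label{eq:halfspace}
f_{i(j)}(x)>e^\tau\qquad\Longrightarrow\qquad\iprod{u_j}x+\tau w_j^2\le1 .
\end{equation}

\subsection{Finding \texorpdfstring{$\sigma$}{sigma}}
By the Cauchy--Binet formula,
\[
1=\det\sum_{j=1}^kc_j\,u_j\otimes u_j
=\sum_{\eta\subseteq[k],\ |\eta|=d}
\bigl(\det[u_j\st j\in\eta]\bigr)^2\prod_{j\in\eta}c_j .
\]
The products $\prod_{j\in\eta}c_j$ add up to at most
$(d+1)^d/d!=\prod_{m=1}^d(1+1/m)^m\le e^d$. Hence, after renumbering,
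\[
D=\bigl|\det[u_1,\dots,u_d]\bigr|\ge e^{-d/2} .
\]

Put $z=u_1+\dots+u_d$. We represent $-z$ as in the standard proof of John's
inclusion (cf.\ \cite[Section~4]{Iva24}), using the weights
$\lambda_j=c_j(2d-\iprod z{u_j})$, $j\in[k]$. Since $|z|\le d$, we have
$dc_j\le\lambda_j\le3dc_j$, and \eqref{eq:blocks} yields
\[
\sum_{j=1}^k\lambda_ju_j=-z,\qquad\sum_{j=1}^k\lambda_j=2d(d+1),\qquad
W=\sum_{j=1}^k\lambda_jw_j^2\in[d,3d].
\]
Summing \eqref{eq:halfspace} with these weights, we find that $f(x)>e^\tau$
implies $W\tau-\iprod zx\le2d(d+1)$. In other words,
\[
f\le\varphi,\qquad\text{where}\quad
\varphi(x)=\exp\left(\frac{\iprod zx+2d(d+1)}W\right).
\]
So the sets $[f_i>\varphi]$, $i\in[n]$, have no common point. They are convex,
because each $f_i/\varphi$ is log-concave. Helly's theorem gives a set
$\sigma_0$ of at most $d+1$ indices with $f_{\sigma_0}\le\varphi$. We take
\[
\sigma=\sigma_0\cup\{i(1),\dots,i(d)\},
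\]
a set of at most $2d+1$ indices.

\subsection{Bounding the integral}
Suppose that $f_\sigma(x)>e^\tau$. By \eqref{eq:halfspace}, the numbers
\[
y_j=1-\iprod{u_j}x-\tau w_j^2,\qquad j\in[d],
\]
are non-negative. Since $\varphi(x)>e^\tau$, we also have
$-\iprod zx\le2d(d+1)-W\tau$, and hence,
\[
\sum_{j=1}^dy_j\le L(\tau_0-\tau),\qquad\text{where}\quad
L=W+\sum_{j=1}^dw_j^2\in[d,4d],\quad\tau_0=\frac{d(2d+3)}L\le2d+3 .
\]
Thus, $[f_\sigma>e^\tau]$ is empty for $\tau>\tau_0$. For $\tau\le\tau_0$, the
affine map $x\mapsto(y_1,\dots,y_d)$, which multiplies volumes by $D$, sends
this set into a simplex of volume $L^d(\tau_0-\tau)^d/d!$. Therefore,
\[
\int_{\Rd}f_\sigma=\int_{\R}e^\tau\vol_d[f_\sigma>e^\tau]\di\tau
\le\frac{L^d}D\int_{-\infty}^{\tau_0}e^\tau\frac{(\tau_0-\tau)^d}{d!}\di\tau
=\frac{L^de^{\tau_0}}D\le(4d)^de^{3+5d/2}.
\]
As $4e^{11/2}<1000$, the last quantity is at most $(1000d)^d$.

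Finally, $\ball{d+1}$ contains a cube of side $2/\sqrt{d+1}$, and
$(d+1)^{d+1}\le2^d(2d)^d$. Consequently,
\[
\int_{\Rd}f\ge\int_{\Rd}h=\frac12\vol_{d+1}\ball{d+1}
\ge\frac{2^d}{(d+1)^{(d+1)/2}}\ge d^{-d/2}.
\]
The ratio of the two integrals is at most $1000^dd^{3d/2}=(100d)^{3d/2}$, and
Theorem~\ref{thm:helly} is proved. \qed

\end{document}
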